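\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage[a4paper,margin=2.4cm]{geometry}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\G}{\mathbb G}
\newcommand{\g}{\mathfrak g}
\newcommand{\abn}{\mathrm{Abn}}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\Ad}{Ad}

\begin{document}

\title[A contact argument for the Sard problem]
{A contact argument for the Sard problem\\ in step 2 Carnot groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of a theorem of Boarotto, Nalon and Vittone: the abnormal
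set of a step 2 Carnot group lies in an algebraic variety of codimension
$2\tilde k+1\ge 3$, where $2\tilde k$ is the least rank of the skew-symmetric
form defined by a non-zero covector on the second layer. The estimate follows
from the elementary bound on the dimension of an integral manifold of a contact
form. We also shorten their computation of the abnormal set of filiform groups.
\end{abstract}

\maketitle

\section{Introduction}

The \emph{Sard problem} of sub-Riemannian geometry concerns the size of the
\emph{abnormal set}, formed by the critical values of the endpoint map; see
\cite[Section~10.2]{Montgomery}, and Section~\ref{sec_prelim} for the
definitions. For a smooth distribution this set can be the whole
manifold~\cite{LRT}, and it need not be negligible even in the equiregular
case~\cite{WZ}. On the other hand, it is known to be negligible in several
classes of Carnot groups~\cite{BNV,BV,LLNPR,LDMOPV}. This note simplifies the
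proof of the dimension estimate available in step 2.

Le Donne, Montgomery, Ottazzi, Pansu and Vittone~\cite{LDMOPV} showed that the
abnormal set $\abn_\G$ of a step 2 Carnot group $\G$ lies in a proper algebraic
variety, and that it has codimension 3 when $\G$ is free. Ottazzi and
Vittone~\cite{OV} extended the lower bound 3 to further families. The general
case was settled by Boarotto, Nalon and Vittone~\cite{BNV}, with a finer bound
that we now recall.

Let $V$ be a Euclidean space with orthonormal basis $e_1,\dots,e_r$. We give
$\bigwedge^2V$ the scalar product for which $(e_i\wedge e_j)_{i<j}$ is
orthonormal, called \emph{adequate} in~\cite{BNV}. The \emph{rank} of
$\omega\in\bigwedge^2V$ is the least number of terms $v\wedge w$ whose sum is
$\omega$. An \emph{algebraic variety} is the zero set of finitely many real
polynomials; on a Carnot group we use exponential coordinates.

\begin{theorem}[{\cite[Theorem~1.1]{BNV}}]\label{thm_step2}
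Let $\G$ be a step $2$ Carnot group, and write its Lie algebra as
$V\oplus(\bigwedge^2V/W)$ for a proper subspace $W$ of $\bigwedge^2V$. Set
\[
\tilde k:=\min\{\rank\omega\mid \omega\in\textstyle\bigwedge^2V,\
\omega\perp W,\ \omega\ne0\}.
\]
Then some algebraic variety of codimension $2\tilde k+1$ contains $\abn_\G$.
Since $\tilde k\ge1$, the codimension of $\abn_\G$ is never less than $3$.
\end{theorem}

The proof in~\cite{BNV}, which is the only one we know of, lifts curves to the
free group and constructs rational charts on the manifold of 2-vectors of a
given rank. It then divides $W^\perp$ according to two integer invariants, and
bounds the dimension of each piece through the rank of a Jacobian matrix written
in those charts.

Our argument needs none of these steps. Let $\ell$ be the dimension of the second
layer. An abnormal endpoint $(x,z)$ comes with a unit multiplier
$\omega\in W^\perp$, and in a smooth family of such data one has
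\[
\langle\omega,dz\rangle=0 .
\]
The left-hand side is the standard contact form on
$\R^\ell\times\mathbb S^{\ell-1}$, so the \emph{pair} $(z,\omega)$ has at most
$\ell-1$ degrees of freedom. Once $\omega$ is fixed, $x$ lies in a linear space
of dimension at most $r-2\tilde k$. The sum of these two numbers is
$\dim\G-(2\tilde k+1)$. The saving comes from never estimating the number of
parameters of $\omega$ and of $z$ separately.

The ingredients have earlier sources. The algebraic description of abnormal
curves in step 2 is due to \cite[Section~3]{LDMOPV} and \cite[Section~2]{OV},
and the reduction to the finite-dimensional Sard theorem already appears
in~\cite{LDMOPV}. The bound for integral manifolds of a contact form is
classical~\cite[Appendix~4]{Arnold}. The isotropy of families of Lagrange
multipliers is familiar in control theory~\cite{ABB}, and symplectic methods
were applied to other cases of the Sard problem in~\cite{BFPR,BPR}. Our
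contribution is the observation that the contact bound gives
Theorem~\ref{thm_step2}. Beyond basic Lie theory and linear algebra, its proof
takes for granted only Sard's theorem and two textbook facts on semi-algebraic
sets, stated in \S\,\ref{subsec_tools}.

The second result of~\cite{BNV} is independent of the first and concerns
filiform groups. Their two types, and the generators $X_1,X_2$, are described in
\S\,\ref{subsec_filiform}.

\begin{theorem}[{cf.\ \cite[Theorem~1.2]{BNV}}]\label{thm_filiform}
The following hold in a filiform group $\G$ of step $s\ge3$.
\begin{itemize}
\item[(i)] In type I, $\abn_\G$ is the horizontal line $\exp(\R X_2)$.
\item[(ii)] In type II, $\abn_\G=\exp(\R X_2)\exp(\R X_1)\exp(\R X_2)$. This set
is semi-algebraic, and its closure is an algebraic variety of dimension $3$.
\end{itemize}
\end{theorem}

Here we keep the idea of~\cite{BNV}, which is to differentiate repeatedly where
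the first component of the control is non-zero, and we shorten the computations
by using the adjoint equations in place of iterated integrals. The formula in
(ii) is the one found in~\cite{BNV}, where the set itself is called an algebraic
variety. We pass to the closure because the set is not closed; see
Remark~\ref{rem_notclosed}.

\section{Preliminaries}\label{sec_prelim}

Throughout, $\G$ is a \emph{Carnot group} of step $s$ with identity $e$. Thus
$\G$ is a connected, simply connected Lie group whose Lie algebra splits into
non-zero layers, $\g=\g_1\oplus\dots\oplus\g_s$, with $[\g_1,\g_j]=\g_{j+1}$ for
$j<s$ and $[\g_1,\g_s]=0$. We write $L_g$ and $R_g$ for left and right
translations. A \emph{control} $u\in L^1([0,1],\g_1)$ determines an absolutely
continuous curve $\gamma_u$ through
\[
\gamma_u(0)=e,\qquad \dot\gamma_u(t)=d_eL_{\gamma_u(t)}\,u(t)
\quad\text{for a.e. }t.
\]

\begin{definition}
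The \emph{endpoint map} is $F(u):=\gamma_u(1)$. Its critical points are the
\emph{singular controls}, and their image under $F$ is the \emph{abnormal set}
$\abn_\G$.
\end{definition}

We use the following standard criterion, see e.g.\ \cite[Section~2]{LDMOPV}.

\begin{proposition}\label{prop_criterion}
A control $u$ is singular if and only if there is $\lambda\in\g^*\setminus\{0\}$
such that
\begin{equation}\label{eq_criterion}
\lambda(\Ad_{\gamma_u(t)}Y)=0\qquad\text{for all }t\in[0,1],\ Y\in\g_1 .
\end{equation}
\end{proposition}

\begin{proof}
For any control $v$, the curve $\gamma_{u+\varepsilon v}(t)\gamma_u(t)^{-1}$
starts at $e$, and its velocity, left-translated to $e$, is
$\varepsilon\Ad_{\gamma_u(t)}v(t)$. Differentiating its endpoint at
$\varepsilon=0$ gives
\[
d_uF(v)=d_eR_{\gamma_u(1)}\int_0^1\Ad_{\gamma_u(t)}v(t)\,dt .
\]
A covector $\lambda$ annihilates this integral for every $v$ exactly
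when~\eqref{eq_criterion} holds.
\end{proof}

\section{The abnormal set in step 2 Carnot groups}

\subsection{Two classical tools}\label{subsec_tools}

A subset of $\R^N$ is \emph{semi-algebraic} if it is a finite union of sets
defined by finitely many polynomial equations and inequalities. We quote two
facts from \cite[\S\S\,2.2, 2.8 and 2.9]{BCR}.
\begin{itemize}
\item[(a)] The image of a semi-algebraic set under a polynomial map is
semi-algebraic.
\item[(b)] A semi-algebraic set is a finite union of smooth submanifolds, and
the largest of their dimensions is the dimension of its Zariski closure.
\end{itemize}

\begin{lemma}\label{lem_sard}
Let $E\subset\R^N$ be semi-algebraic and non-empty, and let
$\Phi:\R^N\to\R^n$ be polynomial. Suppose that, for every smooth submanifold $M$
of $\R^N$ contained in $E$, the map $\Phi|_M$ has rank at most $\rho$
everywhere. Then the Zariski closure of $\Phi(E)$ has dimension at most $\rho$.
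\end{lemma}

\begin{proof}
Call this dimension $m$. By (a) and (b), $\Phi(E)$ contains an $m$-dimensional
submanifold, so $P(\Phi(E))$ has interior points for some linear map
$P:\R^n\to\R^m$. Write $E$ as a finite union of submanifolds. By Sard's theorem,
the restriction of $P\circ\Phi$ to one of them has rank $m$ at some point. Hence
$m\le\rho$.
\end{proof}

The second tool is the contact bound.

\begin{lemma}\label{lem_contact}
Let $Z$ be a Euclidean space of dimension $\ell$, and let $z,\omega:M\to Z$ be
smooth maps on a manifold $M$, with $|\omega|=1$ and
$\langle\omega,dz\rangle=0$. Then $(z,\omega):M\to Z\times Z$ has rank at most
$\ell-1$ everywhere.
\end{lemma}

\begin{proof}
In local coordinates near $p\in M$ we have
$\langle\omega,\partial_iz\rangle=\langle\omega,\partial_i\omega\rangle=0$. So
the image $T$ of $d_p(z,\omega)$ lies in $H\times H$, where
$H:=\omega(p)^\perp$. Moreover
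\[
0=\partial_j\langle\omega,\partial_iz\rangle
 -\partial_i\langle\omega,\partial_jz\rangle
 =\langle\partial_iz,\partial_j\omega\rangle
 -\langle\partial_i\omega,\partial_jz\rangle .
\]
This says that $T$ is orthogonal to its image under the isometry
$(a,b)\mapsto(b,-a)$ of $H\times H$. Therefore
$2\dim T\le\dim(H\times H)=2(\ell-1)$.
\end{proof}

\subsection{The codimension estimate}

Let $\G$ be as in Theorem~\ref{thm_step2}, let $Z$ be the orthogonal complement
of $W$ in $\bigwedge^2V$, and put $r:=\dim V$ and $\ell:=\dim Z$. We identify
$\g_2$ with $Z$, so that $[v,w]$ is the orthogonal projection of $v\wedge w$
onto $Z$. Each $\omega\in Z$ defines a skew-symmetric operator $A_\omega$ on
$V$, depending linearly on $\omega$, by
\[
\langle A_\omega v,w\rangle:=\langle\omega,v\wedge w\rangle
=\langle\omega,[v,w]\rangle .
\]
The normal form of skew-symmetric matrices gives $\rank A_\omega=2\rank\omega$,
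whence
\begin{equation}\label{eq_kernel}
\dim\ker A_\omega\le r-2\tilde k\qquad\text{for }\omega\in Z\setminus\{0\}.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm_step2}]
Let $E\subset Z\times V^{2r+1}$ be the algebraic set of all
$(\omega,x,v_1,w_1,\dots,v_r,w_r)$ such that
\[
|\omega|^2=1,\qquad A_\omega x=0,\qquad
A_\omega v_i=A_\omega w_i=0\quad(i=1,\dots,r).
\]
Consider the polynomial map $\Phi:=(x,z)$ with values in $\G=V\oplus Z$, where
\[
z:=\sum_{i=1}^r[v_i,w_i].
\]

\emph{Step 1: $\abn_\G\subset\Phi(E)$.}
Let $u$ be singular and put $\xi(t):=\int_0^tu$. In exponential coordinates the
group law is $gh=g+h+\frac12[g,h]$, so
\[
F(u)=\Big(\xi(1),\ \frac12\int_0^1[\xi(t),u(t)]\,dt\Big),\qquad
\Ad_{\gamma_u(t)}Y=Y+[\xi(t),Y].
\]
Take $\lambda$ as in~\eqref{eq_criterion}. Setting $t=0$ shows that
$\lambda|_V=0$, so after rescaling $\lambda|_Z=\langle\omega,\cdot\rangle$ for a
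unit vector $\omega\in Z$. Now~\eqref{eq_criterion} says that
$\xi(t)\in\ker A_\omega$ for all $t$; hence $u(t)\in\ker A_\omega$ for a.e.\
$t$. Let $v_i$ be the orthogonal projection of $e_i$ onto $\ker A_\omega$, so
that $\xi(t)=\sum_i\langle\xi(t),e_i\rangle v_i$. Choosing $x:=\xi(1)$ and
$w_i:=\frac12\int_0^1\langle\xi(t),e_i\rangle\,u(t)\,dt$, we obtain a point of
$E$ whose image is $F(u)$.

\smallskip
\emph{Step 2: the rank of $\Phi$.}
Let $M$ be any smooth submanifold contained in $E$, and regard
$\omega,x,v_i,w_i,z$ as functions on $M$. Then
\[
\langle\omega,dz\rangle
=\sum_{i=1}^r\big\langle\omega,[v_i,dw_i]-[w_i,dv_i]\big\rangle
=\sum_{i=1}^r\big(\langle A_\omega v_i,dw_i\rangle
 -\langle A_\omega w_i,dv_i\rangle\big)=0,
\]
so $\rank d(z,\omega)\le\ell-1$ by Lemma~\ref{lem_contact}. Differentiating
$A_\omega x=0$ gives $A_\omega\,dx=-A_{d\omega}\,x$. Thus $dx$ maps the kernel
of $d(z,\omega)$ into $\ker A_\omega$. By~\eqref{eq_kernel}, at every point of
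$M$,
\begin{equation}\label{eq_count}
\begin{split}
\rank d(x,z)\le\rank d(x,z,\omega)
&\le\rank d(z,\omega)+\dim\ker A_\omega\\
&\le(\ell-1)+(r-2\tilde k)=\dim\G-(2\tilde k+1).
\end{split}
\end{equation}
By Lemma~\ref{lem_sard}, the Zariski closure of $\Phi(E)$ has codimension at
least $2\tilde k+1$, and by Step~1 it contains $\abn_\G$. Its union with a
linear subspace of dimension $(\ell-1)+(r-2\tilde k)$ has codimension exactly
$2\tilde k+1$.
\end{proof}

\begin{remark}
Step 2 also applies to the semi-algebraic subset of $E$ where
$\rank A_\omega=2k$. It shows that the endpoints of abnormal curves with a
multiplier of rank $k$ lie in a variety of codimension at least $2k+1$. This
recovers the rank-by-rank estimate of \cite[\S\,3.2]{BNV}.
\end{remark}

\begin{remark}
The count~\eqref{eq_count} cannot be improved in general. In the Heisenberg
group of dimension $2k+1$ we have $\ell=1$ and $r=2k=2\tilde k$, so both
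summands vanish; accordingly, the abnormal set is a point. In free groups
$\tilde k=1$, and the codimension is exactly 3 by~\cite{LDMOPV}.
\end{remark}

\section{The abnormal set in filiform groups}

\subsection{Filiform groups and their adjoint equations}\label{subsec_filiform}

A Carnot group is \emph{filiform} if its first layer is a plane and all the
other layers are lines. By Vergne's classification~\cite{Vergne}, in step
$s\ge3$ there is a basis $X_1,\dots,X_{s+1}$ of $\g$, with $X_1,X_2\in\g_1$ and
$X_{j+1}\in\g_j$, whose non-zero brackets are given, up to skew-symmetry, by one
of two lists.
\begin{itemize}
\item Type I: $[X_1,X_i]=X_{i+1}$ for $2\le i\le s$.
\item Type II, for odd $s\ge5$: $[X_1,X_i]=X_{i+1}$ for $2\le i\le s-1$, and
$[X_i,X_{s+2-i}]=(-1)^iX_{s+1}$ for $2\le i\le s$.
\end{itemize}

Fix a control $u=u_1X_1+u_2X_2$, and put $x_j(t):=\int_0^tu_j$ and
$D:=\{t\mid u_1(t)\ne0\}$. For $\lambda\in\g^*$, the functions
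$h_i(t):=\lambda(\Ad_{\gamma_u(t)}X_i)$ satisfy
$\dot h_i=\lambda(\Ad_{\gamma_u}[u,X_i])$, that is,
\begin{equation}\label{eq_adjoint}
\begin{gathered}
\dot h_1=-u_2h_3,\qquad \dot h_i=u_1h_{i+1}\quad(2\le i\le s-1),\qquad
\dot h_{s+1}=0,\\
\dot h_s=u_1h_{s+1}\ \text{ in type I},\qquad
\dot h_s=u_2h_{s+1}\ \text{ in type II}.
\end{gathered}
\end{equation}
As $\lambda$ varies we obtain all the solutions of this linear system. By
Proposition~\ref{prop_criterion}, $u$ is singular if and only
if~\eqref{eq_adjoint} has a non-zero solution with $h_1\equiv h_2\equiv0$. Note
that the components of a non-zero solution never vanish simultaneously.

If an absolutely continuous function vanishes a.e.\ on $D$, then so does its
derivative: zeros with non-zero derivative are isolated, hence countable.
Applying this to $h_2,\dots,h_{s-1}$ in turn, we find that
\begin{equation}\label{eq_vanish}
h_1\equiv h_2\equiv0\quad\Longrightarrow\quad
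h_1=\dots=h_s=0\ \text{ a.e.\ on }D .
\end{equation}

\subsection{Groups of type I}

\begin{proposition}\label{prop_I}
In type I, a control $u$ is singular if and only if $u_1=0$ a.e.
\end{proposition}

\begin{proof}
If $u_1=0$ a.e., the constant vector $(0,\dots,0,1)$ solves~\eqref{eq_adjoint},
because $s\ge3$. Conversely, let $h$ be a non-zero solution with
$h_1\equiv h_2\equiv0$. By~\eqref{eq_vanish}, $u_1h_{s+1}=\dot h_s=0$ a.e.\ on
$D$. So all components of $h$ vanish a.e.\ on $D$, and $D$ must be negligible.
\end{proof}

\subsection{Groups of type II}

\begin{proposition}\label{prop_II}
In type II, a control $u$ is singular if and only if there is $a\in\R$ such that
\begin{equation}\label{eq_II}
u_1(t)\,(x_2(t)-a)=0\qquad\text{for a.e. }t .
\end{equation}
\end{proposition}

\begin{proof}
If~\eqref{eq_II} holds, then $(0,\dots,0,x_2-a,1)$ solves~\eqref{eq_adjoint},
because $s\ge5$. Conversely, let $h$ be a non-zero solution with
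$h_1\equiv h_2\equiv0$. If $D$ is negligible, any $a$ will do. Otherwise
\eqref{eq_vanish} forces the constant $h_{s+1}$ to be non-zero, and we normalize
it to $1$. Then $h_s=x_2-a$ with $a:=-h_s(0)$, and~\eqref{eq_II} follows
from~\eqref{eq_vanish}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm_filiform}]
Part (i) is immediate from Proposition~\ref{prop_I}. For (ii), let $u$
satisfy~\eqref{eq_II}. The curve
\[
t\longmapsto\exp(aX_2)\exp(x_1(t)X_1)\exp\big((x_2(t)-a)X_2\big)
\]
starts at $e$, and its left-translated velocity is
$u_1\Ad_{\exp((a-x_2)X_2)}X_1+u_2X_2$, which equals $u$ a.e.\ by~\eqref{eq_II}.
This curve is therefore $\gamma_u$, and $F(u)$ has the form
$\exp(aX_2)\exp(bX_1)\exp(cX_2)$. Conversely, such a point is reached by the
control equal to $3aX_2$, $3bX_1$, $3cX_2$ on the successive thirds of $[0,1]$,
and this control satisfies~\eqref{eq_II}. This proves the formula for $\abn_\G$,
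which is then semi-algebraic by (a).

To find the closure, set $\Psi(b,p,q):=\exp(bX_1+pX_3)\exp(qX_2)$. By the
Baker--Campbell--Hausdorff formula, $\Psi$ is polynomial and its first three
exponential coordinates are $(b,\,q,\,p+bq/2)$. Hence $\Psi$ is a homeomorphism
onto the graph of a polynomial map $\R^3\to\R^{s-2}$, which is an algebraic
variety of dimension 3. Since $[X_2,X_3]=0$, we have
$\Ad_{\exp(aX_2)}X_1=X_1-aX_3$, and so
\[
\exp(aX_2)\exp(bX_1)\exp(cX_2)=\Psi(b,-ab,a+c).
\]
It follows that
\begin{equation}\label{eq_abnII}
\abn_\G=\{\Psi(b,p,q)\mid b\ne0\ \text{ or }\ p=0\},
\end{equation}
which is dense in $\Psi(\R^3)$.
\end{proof}

\begin{remark}\label{rem_notclosed}
By~\eqref{eq_abnII}, in type II the point $\exp(X_3)=\Psi(0,1,0)$ belongs to the
closure of $\abn_\G$ but not to $\abn_\G$. The closure therefore cannot be
omitted from Theorem~\ref{thm_filiform}\,(ii).
\end{remark}

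\begin{thebibliography}{99}

\bibitem{ABB}
A.~Agrachev, D.~Barilari and U.~Boscain,
\emph{A Comprehensive Introduction to Sub-Riemannian Geometry},
Cambridge University Press, 2020.

\bibitem{Arnold}
V.~I.~Arnold, \emph{Mathematical Methods of Classical Mechanics}, 2nd ed.,
Springer, 1989.

\bibitem{BFPR}
A.~Belotto da Silva, A.~Figalli, A.~Parusi\'nski and L.~Rifford,
Strong Sard conjecture and regularity of singular minimizing geodesics for
analytic sub-Riemannian structures in dimension 3,
\emph{Invent. Math.} 229 (2022), 395--448.

\bibitem{BPR}
A.~Belotto da Silva, A.~Parusi\'nski and L.~Rifford,
The analytic minimal rank Sard conjecture, arXiv:2208.01392.

\bibitem{BNV}
F.~Boarotto, L.~Nalon and D.~Vittone,
The Sard problem in step 2 and in filiform Carnot groups,
\emph{ESAIM Control Optim. Calc. Var.} 28 (2022), Paper No.~75;
arXiv:2203.16360.

\bibitem{BV}
F.~Boarotto and D.~Vittone,
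A dynamical approach to the Sard problem in Carnot groups,
\emph{J. Differential Equations} 269 (2020); arXiv:1908.11120.

\bibitem{BCR}
J.~Bochnak, M.~Coste and M.-F.~Roy, \emph{Real Algebraic Geometry},
Springer, 1998.

\bibitem{LLNPR}
E.~Le Donne, A.~Lerario, L.~Nalon, N.~Paddeu and L.~Rizzi,
Sard property for rank 2 polarizations in metabelian Lie groups,
arXiv:2607.12530.

\bibitem{LDMOPV}
E.~Le Donne, R.~Montgomery, A.~Ottazzi, P.~Pansu and D.~Vittone,
Sard property for the endpoint map on some Carnot groups,
\emph{Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire} 33 (2016), 1639--1666.

\bibitem{LRT}
A.~Lerario, L.~Rizzi and D.~Tiberio,
A sub-Riemannian endpoint map with no regular values, arXiv:2609.05991.

\bibitem{Montgomery}
R.~Montgomery,
\emph{A Tour of Subriemannian Geometries, Their Geodesics and Applications},
American Mathematical Society, 2002.

\bibitem{OV}
A.~Ottazzi and D.~Vittone,
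On the codimension of the abnormal set in step two Carnot groups,
\emph{ESAIM Control Optim. Calc. Var.} 25 (2019), Paper No.~18.

\bibitem{Vergne}
M.~Vergne, Cohomologie des alg\`ebres de Lie nilpotentes. Application \`a
l'\'etude de la vari\'et\'e des alg\`ebres de Lie nilpotentes,
\emph{Bull. Soc. Math. France} 98 (1970), 81--116.

\bibitem{WZ}
B.~Wang and I.~Zelenko,
An equiregular counterexample to the Sard conjecture for sub-Riemannian
endpoint maps, arXiv:2610.24080.

\end{thebibliography}

\end{document}
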